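\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\tP}{\widetilde\Phi}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{maintheo}{Theorem}
\renewcommand{\themaintheo}{\Alph{maintheo}}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
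\newtheorem{rema}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\arabic*)},leftmargin=0.75cm}

\begin{document}

\title{Root systems and class groups of upper cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the class group of an upper cluster algebra of geometric type, assuming neither acyclicity nor full rank.
The answer depends on a set of integer vectors, the partner roots of the mutation class.
The algebra is a Krull domain if and only if this set is finite, and the rank of its class group is then expressed in terms of weights of a Weyl group.
This gives a formula for the class group of every locally acyclic cluster algebra.
It also gives upper cluster algebras that are not Krull domains, whose existence was an open problem.
\end{abstract}

\maketitle

\section*{Introduction and summary of results}

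A seed determines a cluster algebra $A$, generated by the cluster variables \cite{FZ1}, and an upper cluster algebra $U\supseteq A$, the intersection of the Laurent polynomial rings of all clusters \cite{BFZ}.
When such a ring is a Krull domain, the failure of unique factorization is measured by its class group $\cC(A)$ or $\cC(U)$.
We work in geometric type, with invertible frozen variables, over a field $K$ of characteristic zero; for the base ring $\Z$ see Remark~\ref{rem:Z}.

Garcia Elsener--Lampe--Smertnig \cite{GELS} proved that if $A$ is a Krull domain, then $\cC(A)$ is free of rank $t-n$.
Here $n$ is the number of exchangeable variables of a seed, and $t$ counts the height-$1$ primes containing one of them.
They computed $t$ for acyclic seeds.
They asked for a combinatorial computation in the locally acyclic case, and for a classification of the cluster algebras that are Krull domains.

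For exchange matrices of full rank, Cao--Keller--Qin \cite{CKQ} characterized the factoriality of $U$, and Pompili \cite{P1} computed $\cC(U)$.
Her result holds whenever $U$ is the intersection of the Laurent rings of one seed and its neighbors.
Pompili--Smertnig \cite{PS} gave an algorithm, based on factoring multivariate polynomials, for locally acyclic algebras with a known cover.
Whether some upper cluster algebra fails to be a Krull domain is recorded as open in \cite{P1,P2}.

Here we treat all seeds.
Let $B$ be the exchange matrix, let $f_1,\dots,f_n$ be the exchange polynomials, and let $r_k$ be the number of irreducible factors of $f_k$ over $K$.
As in \cite{GELS}, indices $i$ and $j$ are \emph{partners} if $f_i$ and $f_j$ have a common factor.
Their columns are then proportional, and we call them \emph{parallel} if the ratio is positive.
For parallel partners $i\neq j$, let $\alpha_{ij}$ be the primitive vector $ae_i-a'e_j$ with $a,a'>0$ in the left kernel of $B$; if both rows vanish, let $\alpha_{ij}=e_i-e_j$.
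This vector is a grading of the cluster algebra, so the linear rule \eqref{eq:grading} carries it to any other seed.
We write $\Phi\subseteq\Z^n$ for the set of all vectors $\alpha_{ij}$ coming from all seeds of the mutation class, and call them the \emph{partner roots}.

\begin{maintheo}\label{thm:A}
Let $U$ be the upper cluster algebra of an arbitrary seed.
\begin{enumerate}
\item The ring $U$ is a Krull domain if and only if $\Phi$ is finite. If $\Phi$ is infinite, then $\cC(U)$ is uncountable.
\item If $\Phi$ is finite, then $\cC(U)$ is free abelian of rank
\[
\sum_{k=1}^n(r_k-1)+\bigl|\Omega/\Gal(\overline K/K)\bigr|,
\]
where $\Omega$ is the set of non-dominant partner weights of Definition~\ref{def:weights}.
\end{enumerate}
\end{maintheo}

Partner weights are obtained from $B$ by integer linear algebra along mutation sequences (Remark~\ref{rem:compute}).
In two large classes their number has a closed form.
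The first contains every ice quiver in which each exchangeable vertex is joined to some vertex by exactly one or two arrows.

\begin{maintheo}\label{thm:B}
Suppose that the principal part of $B$ is skew-symmetric and that the greatest common divisor of each column is a power of $2$.
Then $\Phi$ is the set of real roots of a generalized Cartan matrix, possibly of infinite size.
Let $(W,S)$ be its Weyl group.
The ring $U$ is a Krull domain if and only if $W$ is finite, and then $\cC(U)$ has rank
\[
\sum_{k=1}^n(r_k-1)+\sum_{s\in S}r_s\bigl([W:W_{S\setminus\{s\}}]-1\bigr).
\]
Here $r_s$ is the number of irreducible factors of the exchange polynomial of a pair of partners that gives the simple root of $s$.
\end{maintheo}

For a Weyl group of type $A_{l-1}$ we have $\sum_s([W:W_{S\setminus\{s\}}]-1)=2^l-1-l$, which explains the Eulerian numbers observed in \cite{GELS}.
All simply laced types occur.
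For instance, there is a quiver on ten vertices whose class group has rank $881752$, coming from $E_8$.
The oriented $4$-cycle with double arrows has an infinite Weyl group, so its upper cluster algebra is not a Krull domain.

The second class consists of the locally acyclic cluster algebras, for which $A=U$.
Partnership is an equivalence relation, whose classes are the \emph{partner sets}.
A partner set $V$ is \emph{aligned} if its members are parallel, which can be arranged by mutating some of them.
We then put $\Phi_V=\{\alpha_{ij}\mid i,j\in V,\ i\ne j\}$.
For an irreducible factor $p$ of an exchange polynomial, let $P(p)=\{k\mid p\text{ divides }f_k\}$.

\begin{maintheo}\label{thm:C}
Let $A$ be locally acyclic.
Among the nonempty sets $\Phi_V$, for aligned partner sets $V$ in all seeds, those maximal under inclusion are pairwise disjoint.
Choose one $V$ for each of them. Then $\cC(A)$ has rank
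\[
\sum_{k=1}^n(r_k-1)+\sum_V\sum_p\bigl(2^{|P(p)|}-1-|P(p)|\bigr),
\]
where $p$ runs over the distinct irreducible factors of the exchange polynomials of $V$.
Up to alignment, the sets $V$ can be taken from the finitely many seeds of any cover of $A$ by isolated cluster localizations.
\end{maintheo}

For an acyclic seed this is \cite[Theorem 5.5]{GELS}.

Our main tool is a family of sets of valuations, called chambers, attached to labeled seeds.
Their invariance under mutation is a version of the invariance of upper bounds in \cite{BFZ} and of the blowup models of Gross--Hacking--Keel \cite{GHK}, adapted to seeds that are not coprime.
The valuations $v_{p,I}$ from which they are built correspond to the prime ideals of \cite[Section 4]{GELS}.
For exchange matrices of rank two, Weyl groups of this kind are known from the geometry of Looijenga pairs \cite{GHK2,Zh}; Bousseau \cite{Bo} works with roots $e_i-e_j$ collected over a mutation class.
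In arbitrary rank no surface is available, and we derive the axioms of a Cartan matrix from the Laurent phenomenon.

Section~\ref{sec:prelim} reduces the problem to counting valuations.
Section~\ref{sec:weyl} constructs the Weyl group and proves Theorem~\ref{thm:B}.
Theorem~\ref{thm:A} is proved in Section~\ref{sec:general} and Theorem~\ref{thm:C} in Section~\ref{sec:la}.
Section~\ref{sec:ex} contains the examples, and Section~\ref{sec:further} says what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Seeds and gradings}

An exchange matrix $B$ is an $(n+m)\times n$ integer matrix with skew-symmetrizable principal part.
We assume that its columns $b_1,\dots,b_n$ are nonzero; over a field this is harmless, since an index with zero column may be frozen.
Let $d_k$ be the greatest common divisor of the entries of $b_k$.
The greatest common divisors of the columns and of the rows are invariant under mutation.
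We write $[a]_+=\max(a,0)$, also coordinatewise.

In Section~\ref{sec:general} we need constants in the exchange relations, so we allow them from the start.

\begin{defi}[Seeds]
A \emph{seed} $\Sigma=(\x,\y,B)$ consists of algebraically independent generators $\x=(x_1,\dots,x_{n+m})$ of a field $\cF$ over $K$, an exchange matrix $B$, and elements $y_k=\lambda_k\x^{b_k}$ with $\lambda_k\in K^\times$ for $k\in[1,n]$.
The last $m$ variables are \emph{frozen}, and the exchange polynomials are $f_k=\x^{[-b_k]_+}(1+y_k)$.
The mutation $\mu_k$ changes $B$ by the usual rule and puts
\begin{equation}\label{eq:mut}
x_k'=f_k/x_k,\qquad y_k'=y_k^{-1},\qquad y_l'=y_l\,y_k^{[b_{kl}]_+}(1+y_k)^{-b_{kl}}\quad(l\ne k).
\end{equation}
The seed is \emph{ordinary} if all $\lambda_k=1$.
\end{defi}

The introduction refers to ordinary seeds.
We identify seeds with the same $\y$ and $B$ whose variables differ by scalars, so that $\mu_k$ is an involution.
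Seeds are labeled, and $\sigma_k$ interchanges the labels $k$ and $k+1$.
Fix an initial seed $\Sigma_0$, and let $\cM$ be the set of seeds obtained from it by mutations and relabelings.
Any two seeds in $\cM$ are connected by the \emph{moves} $\mu_1,\sigma_1,\dots,\sigma_{n-1}$.

Put $L_\Sigma=K[x_1^{\pm1},\dots,x_{n+m}^{\pm1}]$ and $U=\bigcap_{\Sigma\in\cM}L_\Sigma$.
The Laurent phenomenon states that $U$ contains all cluster variables \cite{FZ1}.
For seeds with constants it follows by specializing principal coefficients \cite{FZ4} to the $\lambda_k$.

A \emph{grading} is a vector $\gamma\in\Z^n$ with $\sum_{i\le n}\gamma_ib_{il}=0$ for all $l$.
We give $x_i$ the degree $\gamma_i$ and the frozen variables the degree $0$.
Then each $y_l$ has degree $0$, and $x_k'$ is homogeneous of degree
\begin{equation}\label{eq:grading}
\gamma_k'=-\gamma_k+\sum_{i\le n}[-b_{ik}]_+\gamma_i .
\end{equation}
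This identifies the gradings of all seeds with one lattice $G$.
Let $H$ be the group of quotients of nonzero elements of $L_\Sigma$ that are homogeneous for every grading; it does not depend on $\Sigma$.
Let $\Lambda$ be the group of homomorphisms $H\to\Z$ that vanish on $K^\times$ and on the frozen variables.
Taking degrees embeds $G$ in $\Lambda$.

\subsection{Valuations and class groups}

Let $\cD(\Sigma)$ be the set of valuations of $\cF$ given by the prime elements of $L_\Sigma$, and let $\cD=\bigcup_{\Sigma\in\cM}\cD(\Sigma)$.
Then $U$ is the intersection of the valuation rings $\mathcal O_v$ for $v\in\cD$.
Let $\cE\subseteq\cD$ consist of the valuations given by a prime factor of an exchange polynomial of $\Sigma$ in $L_\Sigma$, for some $\Sigma\in\cM$.
We want to count
\[
\cX=\cD\setminus\cD(\Sigma_0).
\]

\begin{lemm}\label{lem:val}
Let $v\in\cD$ and $\Sigma\in\cM$.
\begin{enumerate}
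\item The valuation $v$ is nonnegative on all cluster variables, and $\mathcal O_v$ is the localization of $U$ at a height-$1$ prime.
\item We have $v\in\cD(\Sigma)$ if and only if $v(x_1)=\dots=v(x_n)=0$.
\item The set $\cD(\Sigma)\setminus\cD(\mu_k\Sigma)$ consists of the valuations of the prime factors of $f_k$. In particular $\cX\subseteq\cE$.
\end{enumerate}
\end{lemm}

\begin{proof}
By the Laurent phenomenon each $L_\Sigma$ equals $U[(x_1\cdots x_n)^{-1}]$, which gives (1).
If $v$ vanishes on $\x$, then $\mathcal O_v$ is a localization of $U$ containing $L_\Sigma$.
Being a discrete valuation ring, it is the localization of $L_\Sigma$ at a prime element.
This gives (2), and (3) follows from (2).
\end{proof}

\begin{lemm}\label{lem:izumi}
For $\Sigma\in\cM$ and $g\in\cF^\times$ there is an $N$ such that $|v(g)|\le N\,v(x_1\cdots x_n)$ for all $v\in\cD\setminus\cD(\Sigma)$.
\end{lemm}

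\begin{proof}
We may assume $g\in L_\Sigma$.
The claim is clear for monomials, and the lower bound for $v(g)$ follows.
The form $\omega=\dlog x_1\wedge\dots\wedge\dlog x_{n+m}$ is the same for all seeds up to sign, so it has no zero or pole at $v$.
Now $(x_i\partial_ig/g)\,\omega$ is a wedge product of logarithmic differentials, and hence has at most a simple pole at $v$.
Thus each operator $x_i\partial_i-a$ with $a\in\Z$ lowers $v$ by at most $1$.
A product of such operators, chosen independently of $v$, annihilates all terms of $g$ but one.
Since $v(x_1\cdots x_n)\ge1$, the upper bound follows.
\end{proof}

The ring $U$ is completely integrally closed, so its nonzero divisorial fractional ideals form a group \cite{Fos}.
Its quotient by the principal ideals is $\cC(U)$.
The finite case of the next statement is the analogue for $U$ of \cite[Theorem A]{GELS}.

\begin{prop}\label{prop:class}
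If $\cX$ is finite, then $U$ is a Krull domain and $\cC(U)\cong\Z^{|\cX|-n}$.
If $\cX$ is infinite, then $U$ is not a Krull domain and $\cC(U)$ is uncountable.
\end{prop}

\begin{proof}
If $\cX$ is finite, then each nonzero element has nonzero value at only finitely many $v\in\cD$, so $U$ is a Krull domain.
Otherwise the product of the initial variables lies in infinitely many height-$1$ primes, so $U$ is not a Krull domain.

Let $\Gamma$ be the group of maps $\varphi\colon\cD\to\Z$ that have finite support on $\cD(\Sigma)$ and are bounded elsewhere, in absolute value, by a multiple of $v(x_1\cdots x_n)$.
By Lemmas~\ref{lem:val}(3) and~\ref{lem:izumi}, this group is independent of $\Sigma$ and contains $\dv g=(v(g))_v$ for all $g\in\cF^\times$.
For $\varphi\in\Gamma$ let $I_\varphi=\{g\mid\dv g\ge\varphi\}\cup\{0\}$.
Given $\Sigma$, choose $g$ with $\dv g=\varphi$ on $\cD(\Sigma)$.
Then $(x_1\cdots x_n)^Ng\in I_\varphi$ for large $N$.
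Hence $I_\varphi$ is a fractional ideal with $\min v(I_\varphi)=\varphi(v)$ for all $v$.

Conversely, a nonzero fractional ideal $I$ gives $\varphi_I=(\min v(I))_v\in\Gamma$, with $(U:I)=I_{-\varphi_I}$ and $\varphi_{IJ}=\varphi_I+\varphi_J$.
So $\Gamma$ is the group of divisorial fractional ideals.
Since $L_{\Sigma_0}$ is factorial, $\cC(U)$ is the subgroup of maps supported on $\cX$, modulo $\dv x_1,\dots,\dv x_n$.
A prime factor of $f_k$ in $L_{\mu_k\Sigma_0}$ gives $u_k\in\cX$ with $u_k(x_l)=\delta_{kl}$, because $f_k$ is squarefree.
Thus $\cC(U)$ is isomorphic to the group of all $\varphi\in\Gamma$ supported on $\cX\setminus\{u_1,\dots,u_n\}$.
This group contains all bounded maps on that set, and both claims follow.
\end{proof}

\subsection{Partners}

The monomial $z_k=\x^{b_k/d_k}$ belongs to a system of coordinates of $L_\Sigma$.
So the prime factors of $f_k$ are the prime factors of $1+\lambda_kz_k^{d_k}$ in $K[z_k]$, and each occurs once.
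They lie in $H$.
By Lemma~\ref{lem:val}(2), an element of $\cE$ is therefore determined by its restriction to $H$, and we regard $\cE$ as a subset of $\Lambda$.
In an ordinary seed, two indices are partners if and only if their columns are proportional and their $d_k$ have the same $2$-adic valuation \cite[Proposition 2.3]{GELS}.

Let $p$ be a prime factor of an exchange polynomial.
The columns indexed by $P(p)$ are proportional, so $b_{ij}=0$ for $i,j\in P(p)$.
Hence the mutations at these indices commute, and their exchange polynomials involve no $x_i$ with $i\in P(p)$.
For $I\subseteq P(p)$ let $\mu_I=\prod_{i\in I}\mu_i$, and let $v_{p,I}\in\cE$ be the valuation of $p$ in $L_{\mu_I\Sigma}$.
Write $h\in L_\Sigma$ as $\sum_ah_a\prod_{i\in P(p)}x_i^{a_i}$, with Laurent polynomials $h_a$ in the other variables.
Substituting $x_i=f_i/x_i'$ for $i\in I$ gives
\begin{equation}\label{eq:min}
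v_{p,I}(h)=\min_a\Bigl(\ord_ph_a+\sum_{i\in I}a_i\Bigr).
\end{equation}

\begin{lemm}\label{lem:newton}
Let $i,j\in P(p)$ be distinct and $I\subseteq P(p)\setminus\{i,j\}$.
Suppose that $v_{p,I}$ and $v_{p,I\cup\{i,j\}}$ are nonnegative on $h\in L_\Sigma\setminus\{0\}$, and let $e=v_{p,I\cup\{i\}}(h)$.
Then $h$ has a term with $a_i\le e$ and $a_j\ge-e$.
\end{lemm}

\begin{proof}
Take a term attaining the minimum $e$ in \eqref{eq:min}.
The hypotheses give $e-a_i\ge0$ and $e+a_j\ge0$.
\end{proof}

\subsection{Weyl groups}

Let $(a_{su})_{s,u\in S}$ be a generalized Cartan matrix with Weyl group $W$, simple roots $\alpha_s$, and fundamental weights $\omega_s\in\Z^S$.
We use the following facts \cite[Chapters 3 and 5]{Kac}.
They involve finitely many generators at a time, so $S$ may be infinite.
\begin{enumerate}[label=\textup{(W\arabic*)},leftmargin=1.1cm]
\item The coefficients of a real root all have the same sign. A real root supported on $S'\subseteq S$ is a root of the submatrix on $S'$.
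\item An element $w=s_1\cdots s_N$ is determined by its set of inversions $\{\beta>0\mid w^{-1}\beta<0\}$. Up to sign, each inversion is one of the roots $s_1\cdots s_{j-1}\alpha_{s_j}$.
\item An orbit of weights contains at most one dominant weight. The stabilizer of a dominant weight is generated by the simple reflections fixing it.
\end{enumerate}

\section{Chambers and the Weyl group}\label{sec:weyl}

\begin{defi}[Twins and chambers]
Distinct indices $i$ and $j$ are \emph{twins} if $y_i=y_j$.
The class $\cM$ is \emph{reduced} if, in each of its seeds, all $f_k$ are prime in $L_\Sigma$ and twins have equal rows.
For a seed of a reduced class, put $I(k)=\{i\le k\mid y_i=y_k\}$ and $v_k=v_{f_k,I(k)}$.
The \emph{chamber} of $\Sigma$ is
\[
C(\Sigma)=\cD(\Sigma)\cup\{v_1,\dots,v_n\}.
\]
A \emph{wall} is a pair $(\Sigma,k)$ such that $k$ and $k+1$ are twins.
\end{defi}

In this section $\cM$ is reduced.
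Then $f_i$ and $f_j$ are associates if and only if $y_i=y_j^{\pm1}$.
We have $v_k(x_i)=1$ for $i\in I(k)$ and $v_k(x_i)=0$ otherwise.
Consequently
\begin{equation}\label{eq:unit}
\text{an element with value $0$ on all of $C(\Sigma)$ is a scalar times a frozen monomial.}
\end{equation}

\subsection{Moves}

\begin{lemm}\label{lem:moves}
We have $C(\mu_1\Sigma)=C(\Sigma)$.
If $(\Sigma,k)$ is not a wall, then $C(\sigma_k\Sigma)=C(\Sigma)$.
\end{lemm}

\begin{proof}
The second claim holds because $C(\Sigma)$ depends only on the order within each class of twins.
For the first, let $\Sigma'=\mu_1\Sigma$ and $p=f_1$.
By symmetry it suffices to show $C(\Sigma)\subseteq C(\Sigma')$.
All elements of $\cD(\Sigma)$ except $v_{p,\emptyset}$ lie in $\cD(\Sigma')$.

Let $Q^\pm=\{i\ne1\mid y_i=y_1^{\pm1}\}$.
The valuation $v_{p,I}$ lies in $C(\Sigma)$ exactly when $I$ is an initial segment of $Q^-$, or the union of $\{1\}$ and an initial segment of $Q^+$; the segments may be empty.
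Passing to $\Sigma'$ interchanges $Q^+$ and $Q^-$, and replaces $I$ by its symmetric difference with $\{1\}$.
So these valuations lie in $C(\Sigma')$.

It remains to treat $v=v_k$ for $k\notin P(p)$.
By \eqref{eq:mut}, the set $I=I(k)$ is the same in both seeds.
Put $b=b_{1k}$.
If $b=0$, then $\mu_1$ commutes with $\mu_I$ and does not change $f_k$.
Lemma~\ref{lem:val}(3), applied to $\mu_I\Sigma$, shows that $v$ is the valuation $v_k$ of $\Sigma'$.

Let $b\ne0$.
Put $u=y_1^{-1}$ if $b>0$, and $u=y_1$ if $b<0$, so that $y_k'=y_k(1+u)^{-b}$.
Every $x_i$ with $i\in I$ has a positive exponent in $u$.
Therefore $v(1+u)=0$.
Since $f_1$ is the product of $1+u$ and a monomial free of these $x_i$, also $v(x_1')=0$.
Up to a power of $1+u$, the element $1+y_k'$ equals
\[
(1+u)^{[b]_+}+y_k(1+u)^{[-b]_+}=(1+y_k)+u\,q(u,y_k)
\]
for some polynomial $q$.
By \eqref{eq:min} its value is exactly $1$.
So for $i\in I$ the $i$-th exchange polynomial of $\Sigma'$ has value $1$, as does $x_i$.
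Thus $v$ vanishes on the cluster of $\mu_I\Sigma'$ and is positive on the $k$-th exchange polynomial.
By Lemma~\ref{lem:val}(2), it is the valuation $v_k$ of $\Sigma'$.
\end{proof}

To a wall $(\Sigma,k)$ we attach
\[
v=v_k\in\cE,\qquad\alpha=e_k-e_{k+1}\in G,\qquad R=x_k/x_{k+1}\in H.
\]
Then $\alpha(R)=2$ and $v(R)=1$, and $R$ has value $0$ on the rest of $C(\Sigma)$.
The automorphism $\tau$ of $\cF$ interchanging $x_k$ and $x_{k+1}$ fixes all $y_l$ and maps $\Sigma$ to $\sigma_k\Sigma$.
It therefore permutes $\cM$ and $\cE$.
For $h\in H$ we have $\tau(h)=hR^{-\alpha(h)}$, so $\tau$ acts on $\Lambda$ as the reflection
\begin{equation}\label{eq:refl}
\varphi\longmapsto\varphi-\varphi(R)\,\alpha .
\end{equation}

\begin{lemm}\label{lem:sign}
Let $(\Sigma,k)$ be a wall with data $(v,\alpha,R)$.
If $h\in H$ has nonnegative value on all of $C(\Sigma)$ and $v(h)=0$, then $\alpha(h)\le0$.
\end{lemm}

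\begin{proof}
We have $h\in L_\Sigma$.
Lemma~\ref{lem:newton} applies with $i=k$, $j=k+1$, and $I=I(k)\setminus\{k\}$.
It gives a term with $a_k\le0\le a_{k+1}$, and $\alpha(h)=a_k-a_{k+1}$.
\end{proof}

\subsection{The Cartan matrix}

Let $C=C(\Sigma_0)$.
A wall $(\Sigma,k)$ is \emph{simple} if $C(\Sigma)=C$.
Let $S$ be the set of reflections \eqref{eq:refl} of the simple walls.

\begin{prop}\label{prop:cartan}
Simple walls with the same $v$ have the same $\alpha$, and the same $R$ up to a scalar and a frozen monomial.
Writing $(v_s,\alpha_s,R_s)$ for the data of $s\in S$, the integers $a_{su}=\alpha_u(R_s)$ form a generalized Cartan matrix.
\end{prop}

\begin{proof}
We use the following consequence of Lemma~\ref{lem:val}(1): if $\gamma\in G$ and $v+N\gamma\in\cE$ for all $N\in\Z$, then $\gamma=0$.

Let $(v,\alpha,R)$ and $(v,\alpha',R')$ come from simple walls with reflections $s$ and $s'$.
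The claim on $R$ follows from \eqref{eq:unit}.
Then $(s's)^Nv=v+N(\alpha'-\alpha)$ for all $N\in\Z$, so $\alpha=\alpha'$.

If two simple walls have different valuations $v$ and $v'$, then Lemma~\ref{lem:sign} gives $\alpha'(R)\le0$.
Hence their reflections differ, and the data of $s\in S$ are well defined.
Moreover $a_{ss}=2$ and $a_{su}\le0$ for $s\ne u$.
Finally suppose that $a_{us}=0$.
Four applications of \eqref{eq:refl} give
\[
(su)^2(v_u+i\alpha_s)=v_u+(i-a_{su})\alpha_s\qquad(i\in\Z).
\]
So $v_u+Na_{su}\alpha_s\in\cE$ for all $N\in\Z$, and $a_{su}=0$.
\end{proof}

Let $W$ be the Weyl group of this matrix.
If $a_{su}a_{us}\le3$, then $\Lambda\otimes\Q$ is the direct sum of the span of $\alpha_s,\alpha_u$ and the common fixed space of $s,u$.
So the Coxeter relations hold on $\Lambda$, and $W$ acts on $\Lambda$, preserving $G$ and $\cE$.
The map from the root lattice to $G$ is equivariant, and so is the \emph{weight}
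\[
\wt\colon\Lambda\to\Z^S,\qquad\wt(\varphi)=(\varphi(R_s))_{s\in S}.
\]
We have $\wt(v_s)=\omega_s$, and all other elements of $\cE\cap C$ have weight $0$.

\begin{lemm}\label{lem:gallery}
Suppose that $\Sigma$ is reached from $\Sigma_0$ by moves that cross $N$ walls.
There is an element $w=s_1\cdots s_N$ of $W$ with the following properties.
\begin{enumerate}
\item The $j$-th wall crossed has the root $s_1\cdots s_{j-1}\alpha_{s_j}$.
\item We have $\cE\cap C(\Sigma)=w(\cE\cap C)$.
\item The walls of the seeds with chamber $C(\Sigma)$ have the valuations $wv_s$ and the roots $w\alpha_s$, for $s\in S$.
\end{enumerate}
\end{lemm}

\begin{proof}
We show by induction that $\Sigma=g(\Sigma')$, where $C(\Sigma')=C$ and $g$ is a product of $N$ automorphisms $\tau$ of simple walls.
Moves commute with $g$.
A move that crosses no wall replaces $\Sigma'$ by another seed with chamber $C$, by Lemma~\ref{lem:moves}.
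Crossing a wall replaces $\Sigma'$ by $\tau(\Sigma')$, and we replace $g$ by $g\tau$ instead.
Let $w$ be the corresponding product of simple reflections.
All claims follow by applying $g$.
\end{proof}

In particular, the choice of another initial seed only replaces the simple roots $\alpha_s$ by $w\alpha_s$.

\begin{lemm}\label{lem:simple}
Let $C(\Sigma)=C$.
If $i<j$ are consecutive members of a class of twins of $\Sigma$, then $e_i-e_j$ is a simple root with valuation $v_i$.
Every other simple root $\alpha_s$ satisfies $v_s\in\cD(\Sigma)$ and $\alpha_s(x_k)\le0$ for all $k$.
\end{lemm}

\begin{proof}
Consecutive twins can be made adjacent without crossing a wall, which gives the first claim.
Suppose that $v_s=v_i$ with $i$ last in its class.
Then $x_i$ and $R_s$ have the same values on $C$, so \eqref{eq:unit} gives $(sv_s)(x_i)=(sv_s)(R_s)=-1$.
This contradicts Lemma~\ref{lem:val}(1).
So every other simple root has $v_s\in\cD(\Sigma)$, and then $0\le(sv_s)(x_k)=-\alpha_s(x_k)$.
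\end{proof}

\begin{lemm}\label{lem:zero}
Let $\Sigma\in\cM$.
The real roots $\beta$ with $\beta(x_1\cdots x_n)=0$ correspond bijectively to the vectors $e_i-e_j$ for twins $i,j$ of $\Sigma$.
The set of all real roots embeds in $G$, and its image consists of the vectors $e_i-e_j$ for twins in all seeds.
\end{lemm}

\begin{proof}
We may assume $C(\Sigma)=C$.
By Lemma~\ref{lem:simple}, the simple roots given by consecutive twins vanish on $x_1\cdots x_n$, and all others are negative on it.
The former span a root system of type $A$ for each class of twins, so (W1) gives the first claim.
Every real root $w\alpha_s$ is the root of a translate of a simple wall.
The first claim, applied to the seed of that wall, gives the second.
\end{proof}

\subsection{Counting valuations}

\begin{theo}\label{thm:reduced}
Let $\cM$ be reduced.
The weight is a bijection from $\bigcup_sWv_s$ onto the disjoint union of the orbits $W\omega_s$.
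It identifies $\cE\setminus C$ with the set of non-dominant weights in these orbits.
In particular
\[
|\cX|=n+\sum_{s\in S}\bigl([W:W_{S\setminus\{s\}}]-1\bigr),
\]
and $\cX$ is finite if and only if $W$ is finite.
\end{theo}

\begin{proof}
By (W3) the orbits $W\omega_s$ are disjoint, and the stabilizer of $\omega_s$ is $W_{S\setminus\{s\}}$.
This subgroup fixes $v_s$, which proves the first claim.

Every element of $\cE$ lies in some chamber, hence in $W(\cE\cap C)$ by Lemma~\ref{lem:gallery}.
The elements of $\cE\cap C$ other than the $v_s$ are fixed by $W$.
All elements of $\cE\cap C$ have dominant weight, so $wv_s\in C$ only if $wv_s=v_s$.
This proves the second claim, and $\cX$ is the disjoint union of $\{v_1,\dots,v_n\}$ and $\cE\setminus C$.

Each summand in the formula is positive.
If the sum is finite, then $S$ is finite and $\bigcap_sW_{S\setminus\{s\}}=\{1\}$ has finite index.
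The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The polynomials $1+Z^{2^e}$ are irreducible over $\Q$.
Parallel partners have equal columns, and so equal rows.
Hence the mutation class is reduced over $\Q$, and Lemma~\ref{lem:zero} identifies $\Phi$ with the set of real roots.

Over $K$, the elements of $\cD$ that extend the valuation of $f_k$ over $\Q$ are the valuations of the prime factors of $f_k$, by Lemma~\ref{lem:val}(2).
So $v_k$ has $r_k$ such extensions, and $wv_s$ has $r_s$.
The set $\cX$ over $K$ consists of the extensions of the elements of $\cX$ over $\Q$.
Now apply Theorem~\ref{thm:reduced} and Proposition~\ref{prop:class}.
\end{proof}

\section{Class groups for arbitrary seeds}\label{sec:general}

Let $\Sigma_0$ be any ordinary seed.
In this section and the next, the sets $\cD$, $\cE$, and $\cX$ are formed over $\overline K$.
As in the last proof, the set $\cX$ over $K$ is then $\cX/\Gal(\overline K/K)$.

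\subsection{Unfolding}

We obtain a reduced class by splitting each index into several.
For $k\in[1,n]$ let $c_k=\gcd(b_{kl}/d_l\mid l\in[1,n])$.
Put $c_k=1$ if the $k$-th row vanishes or $k$ is frozen.
The rows of parallel partners are positive multiples of one another, so $\alpha_{ij}$ is the primitive vector on the ray of $c_je_i-c_ie_j$.

\begin{defi}[Unfolding]
Replace each $k\in[1,n]$ by the \emph{block} of all indices $(k,\zeta,a)$ with $\zeta^{d_k}=-1$ and $a\in[1,c_k]$.
A frozen index is a block by itself.
The \emph{unfolding} $\tS$ has one variable for each new index, and its matrix has the entry $b_{kl}/(c_kd_l)$ between any index of block $k$ and any index of block $l$.
We identify $x_k^{c_k}$ with the product of the variables of block $k$, and put
\[
\tilde y_{(k,\zeta,a)}=-\zeta^{-1}z_k .
\]
\end{defi}

This identification makes $\cF'=\overline K(x_1^{c_1},\dots,x_{n+m}^{c_{n+m}})$ a subfield of both ambient fields.
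It sends $z_k$ to the monomial given by any column of block $k$.
If $(\delta_k)$ symmetrizes $B$, then $(\delta_kc_k/d_k)$ symmetrizes the new matrix.
So $\tS$ is a seed.
Its classes of twins are the sets $\widetilde P$, where
\[
P=P(z,\zeta)=\{k\mid z_k=z,\ \zeta^{d_k}=-1\}
\]
and $\widetilde I=\{(k,\zeta,a)\mid k\in I,\ a\in[1,c_k]\}$ for $I\subseteq P$.
A tilde will also mark the objects attached to the mutation class of $\tS_0$; its real roots are $\tP$, and its Weyl group is $W$.

\begin{lemm}\label{lem:unfold}
The mutation class of $\tS_0$ is reduced.
Mutating $\tS$ at all indices of block $k$ gives the unfolding of $\mu_k\Sigma$, with $\zeta$ replaced by $\zeta^{-1}$ in that block.
\end{lemm}

\begin{proof}
The columns of the unfolded matrix are primitive, and its exchangeable rows are primitive or zero.
These properties persist under mutation.
So all exchange polynomials are prime.
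The rows of twins are positively proportional by skew-symmetrizability, and hence equal.

There are no arrows inside block $k$, and
\[
\prod_{\zeta,a}\tilde y_{(k,\zeta,a)}=y_k^{c_k},\qquad\prod_{\zeta,a}\bigl(1+\tilde y_{(k,\zeta,a)}\bigr)=(1+y_k)^{c_k}.
\]
By \eqref{eq:mut}, the product of the mutated variables of the block is $(x_k')^{c_k}$.
For $l\ne k$, each $\tilde y_{(l,\eta,b)}$ is multiplied by $y_k^{[b_{kl}/d_l]_+}(1+y_k)^{-b_{kl}/d_l}$, which equals $z_l'/z_l$.
The $\tilde y$ of block $k$ are inverted, as is $z_k$.
Since the $\tilde y$ determine the matrix, its entries are now $b_{il}'/(c_id_l)$.
Its exchangeable rows are primitive or zero, so the numbers $c_i$ have not changed.
\end{proof}

\begin{lemm}\label{lem:lift}
For each $v\in\cE$ there is exactly one $\tilde v\in\widetilde\cD$ that agrees with $v$ on $\cF'$.
The map $v\mapsto\tilde v$ is an injection $\cE\to\widetilde\cE$.
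For $p=z-\zeta$ and $I\subseteq P(z,\zeta)$, it sends $v_{p,I}$ to $v_{p,\widetilde I}$.
\end{lemm}

\begin{proof}
Let $v$ be the valuation of $p=z_k-\zeta$ in $L_\Sigma$.
The element $p$ is prime in $L'=\overline K[x_1^{\pm c_1},\dots,x_{n+m}^{\pm c_{n+m}}]$, and also in the free $L'$-modules $L_\Sigma$ and $L_{\tS}$.
So the valuation of $p$ in $L_{\tS}$ agrees with $v$ on $\cF'$.

Any element of $\widetilde\cD$ with this property vanishes on the product of the variables of each block, hence on each variable by Lemma~\ref{lem:val}(1).
It is positive on $p$, so Lemma~\ref{lem:val}(2) gives uniqueness.
The same argument in $L_\Sigma$ gives injectivity.
Finally, $v_{p,\widetilde I}$ is positive on $p$ and vanishes on the cluster of the unfolding of $\mu_I\Sigma$.
\end{proof}

We call $\tilde v$ the \emph{lift} of $v$.
Interchanging $(k,\zeta,a)$ and $(k,\zeta,a')$ in any unfolded seed fixes $\cF'$.
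By uniqueness it fixes every lift.
Hence
\begin{equation}\label{eq:lifts}
\text{for $I'\subseteq\widetilde P$, the valuation $v_{p,I'}$ is a lift if and only if $I'=\widetilde I$ for some $I\subseteq P$.}
\end{equation}
Label $\tS$ block by block, in the order of $\Sigma$, and put $C^\flat(\Sigma)=\{v\in\cE\mid\tilde v\in C(\tS)\}$.

\begin{lemm}\label{lem:flat}
\mbox{}
\begin{enumerate}
\item The set $C^\flat(\Sigma)$ consists of $\cE\cap\cD(\Sigma)$ and the $d_1+\dots+d_n$ valuations $v_{k,\zeta}=v_{z_k-\zeta,I}$ with $I=P(z_k,\zeta)\cap[1,k]$. It does not depend on the order within the blocks.
\item Each move of $\Sigma$ is induced by moves of $\tS$ that cross only walls between different blocks of $\tS$.
\item The move $\mu_1$ does not change $C^\flat(\Sigma)$. The move $\sigma_k$ changes it only if $k$ and $k+1$ are parallel partners. It then replaces one valuation $v_{p,I\cup\{k\}}$ by $v_{p,I\cup\{k+1\}}$ for each common prime factor $p$.
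\end{enumerate}
\end{lemm}

\begin{proof}
Claim (1) follows from \eqref{eq:lifts}.
To induce $\mu_1$, bring the indices of block $1$ to the front one after another, mutating each on arrival.
Each passes only indices with the opposite column, so no wall is crossed.
To induce $\sigma_k$, move the indices of block $k+1$ past those of block $k$.
This proves (2), and (3) follows from (1) and Lemma~\ref{lem:moves}.
\end{proof}

A grading $\beta$ of $\tS$ restricts to a rational grading $\beta^\flat$ of $\Sigma$, given by $\beta^\flat(x_k)=\beta(x_k^{c_k})/c_k$.
By Lemma~\ref{lem:unfold} this is independent of the seed.
We say that $\beta\in\tP$ \emph{lies over} $\alpha\in\Phi$ if $\beta^\flat$ is a nonzero multiple of $\alpha$.

\begin{lemm}\label{lem:fiber}
Let $i\ne j$ be parallel partners in $\Sigma$.
The roots lying over $\alpha_{ij}$ are exactly the roots $\pm(e_{(i,\zeta,a)}-e_{(j,\zeta,b)})$ of $\tS$.
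\end{lemm}

\begin{proof}
These roots restrict to $\pm(e_i/c_i-e_j/c_j)$.
Conversely, if $\beta$ lies over $\alpha_{ij}$, then its value on the product of all variables of $\tS$ is $\sum_kc_k\beta^\flat(x_k)=0$.
By Lemma~\ref{lem:zero} it is given by a pair of twins of $\tS$, which must lie in the blocks $i$ and $j$.
\end{proof}

\subsection{Partner weights}

Order the blocks of $\tS_0$ so that $(k,\zeta,a)$ precedes $(k,\zeta,a+1)$.
An automorphism $\theta$ of $\overline K$ acts on the unfolded ambient field, through the coefficients and through $(k,\zeta,a)\mapsto(k,\theta\zeta,a)$.
This action preserves $C(\tS_0)$ and commutes with unfolding and lifting.
In particular it permutes roots and weights.

\begin{defi}[Partner weights]\label{def:weights}
Let $\Sigma\in\cM$, and let $I$ be a nonempty proper subset of some $P=P(z,\zeta)$.
Label $\tS$ so that $\widetilde I=[1,k]$ and $k+1\in\widetilde P$.
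The wall $(\tS,k)$ has the root $w\alpha_s$, with $w$ and $s$ as in Lemma~\ref{lem:gallery}.
We call $w\omega_s=\wt(v_{z-\zeta,\widetilde I})$ a \emph{partner weight}.
Let $\Omega$ be the set of partner weights that are not dominant.
\end{defi}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(1) By Proposition~\ref{prop:class} we must show that $\cX$ is finite if and only if $\Phi$ is finite.

Suppose that $\cX$ is finite.
Then there is an $N$ with $v(x)\le N$ for all $v\in\cD$ and all initial cluster variables $x$.
Let $i,j$ be parallel partners in some seed.
Lemma~\ref{lem:newton}, with $I=\emptyset$ and $h=x$, gives $\alpha_{ij}(x)\le(c_i+c_j)N$.
Since $\Phi=-\Phi$, the set $\Phi$ is bounded, hence finite.

Suppose that $\Phi$ is finite.
By Lemma~\ref{lem:fiber}, only finitely many roots of $\tP$ lie over a partner root.
By Lemma~\ref{lem:flat}(2), every unfolded seed is reached, up to the order within the blocks, by crossing only such roots.
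By (W2), only finitely many elements $w$ arise in this way in Lemma~\ref{lem:gallery}.
So there are only finitely many sets $C^\flat(\Sigma)$.
They cover $\cE$, and each has finitely many elements outside $\cD(\Sigma_0)$.
Hence $\cX$ is finite.

(2) The set $\cX$ is the disjoint union of $\cE\setminus C^\flat(\Sigma_0)$ and the valuations $v_{k,\zeta}$ of $\Sigma_0$.
The latter form $r_1+\dots+r_n$ Galois orbits.
Let $v\in\cE\setminus C^\flat(\Sigma_0)$.
Along a sequence of moves, $v$ enters $C^\flat$ at some transposition.
By Lemma~\ref{lem:flat}(3) it then has the form $v_{z-\zeta,I}$ with $I$ a nonempty proper subset of $P(z,\zeta)$.
So $\wt(\tilde v)$ is a partner weight.
Conversely, every partner weight is the weight of a lift.
By Theorem~\ref{thm:reduced} and Lemma~\ref{lem:lift}, the map $v\mapsto\wt(\tilde v)$ is therefore a Galois equivariant bijection from $\cE\setminus C^\flat(\Sigma_0)$ to $\Omega$.
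Proposition~\ref{prop:class} gives the rank.
\end{proof}

By \cite[Theorem 3.2]{GELS}, in the Krull case each class contains exactly $|K|$ height-$1$ primes.

\begin{rema}\label{rem:compute}
Partner weights can be computed without polynomial arithmetic.
Suppose that the walls crossed on the way to $(\tS,k)$ have the roots $\beta_1,\dots,\beta_N$.
These vectors, and the action of their reflections $t_j$ on gradings, are found from \eqref{eq:grading}.
By Lemma~\ref{lem:gallery} we have $\alpha_{s_j}=t_1\cdots t_{j-1}\beta_j$, and $\alpha_s$ is found from the root of $(\tS,k)$ in the same way.
Moreover $wv_s=v_s-\gamma$ with $\gamma=\sum_{j:\,s_j=s}\beta_j$.
So $\Omega$ is in bijection with the set of resulting pairs of integer vectors $(\alpha_s,\gamma)$ with $\gamma\ne0$.
\end{rema}

\begin{coro}\label{cor:A}
If a cluster algebra $A$ is a Krull domain, then $\Phi$ is finite.
The rank of $\cC(A)$ is at least the number in Theorem~\ref{thm:A}, with equality if and only if $A=U$.
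\end{coro}

\begin{proof}
Each $L_\Sigma$ is a localization of $A$, so each of its prime elements defines a height-$1$ prime of $A$.
Hence $t\ge|\cX/\Gal(\overline K/K)|$, and $\cC(A)$ has rank $t-n$ by \cite[Theorem A]{GELS}.
Equality means that all height-$1$ primes of $A$ arise in this way, that is, $A=U$.
\end{proof}

\begin{rema}\label{rem:Z}
Over $\Z$ the results are the same as over $\Q$.
The only new valuations are those of the rational primes, and they lie in every $\cD(\Sigma)$ because the exchange polynomials are primitive.
If one also allows $l$ zero columns, their exchange relations $x_ix_i'=2$ give $2^l$ valuations over $2$.
This adds $2^l-1-l$ to the rank, as in \cite{GELS}.
\end{rema}

\section{Locally acyclic cluster algebras}\label{sec:la}

Let $A$ be locally acyclic.
By Muller \cite{M1,M2}, the ring $A=U$ is noetherian and has a finite cover by isolated cluster localizations; see also \cite[Section 2]{PS}.
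Such a cover consists of seeds $\Sigma_a$ and sets $J_a\subseteq[1,n]$, with $b_{ij}=0$ for $i,j\in J_a$, such that the monomials $\prod_{k\in[1,n]\setminus J_a}x_k$ generate the unit ideal.
After mutating at some indices of $J_a$, we may assume that partners inside $J_a$ are parallel.
Let $\widetilde J_a$ be the union of the blocks of $J_a$.
By Theorem~\ref{thm:A} the set $\Phi$ is finite.

\begin{prop}\label{prop:typeA}
Each irreducible component $X$ of $\tP$ equals $\{e_i-e_j\mid i,j\in\widetilde P,\ i\ne j\}$ for a class of twins $\widetilde P\subseteq\widetilde J_a$ of some $\tS_a$.
\end{prop}

\begin{proof}
Let $A'\subseteq A$ be generated by the frozen variables, their inverses, and the powers $x_k^{c_k}$ from all seeds.
Then $A$ is integral over $A'$, and $A'\subseteq\widetilde U$ by Lemma~\ref{lem:unfold}.
By lying over, the monomials $m_a=\prod_{k\in[1,n]\setminus J_a}x_k^{c_k}$ generate the unit ideal of $A'$.
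Taking homogeneous components, we get $1=\sum_ag_a$ with $g_a=m_ah_a$ and $h_a\in A'$, where each $g_a$ has degree $0$ for all gradings of $\tS_0$.

Let $S_X$ be the set of simple reflections of $X$.
Choose $s\in S_X$, and choose $a$ with $v_s(g_a)=0$.
Let $u$ be adjacent to $s$ in the Dynkin diagram, and put $e=v_u(g_a)\ge0$.
Lemma~\ref{lem:sign}, applied to $g_aR_u^{-e}$, gives $-e\,\alpha_s(R_u)\le0$.
Hence $e=0$.
As the diagram is connected, $v_u(g_a)=0$ for all $u\in S_X$.
By Lemma~\ref{lem:sign}, the root $\alpha_u$ is then nonpositive on $h_a$ and on each variable dividing $m_a$.
These values add up to $0$, so they all vanish.
Thus every root of $X$ is supported on $\widetilde J_a$ in the seed $\tS_a$.

Now take $\tS_a$ as the initial seed, and let $\beta\in X$ be a simple root with valuation $v$.
Suppose that $\beta$ is not given by consecutive twins.
By Lemma~\ref{lem:simple} we have $v\in\cD(\tS_a)$, and $\beta(\tilde x_j)<0$ for some $j\in\widetilde J_a$.
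The exchange polynomial $\tilde f_j$ involves no variable from $\widetilde J_a$, so $\beta(\tilde x_j')>0$.
Lemma~\ref{lem:sign} gives $v(\tilde x_j')>0$, so $v$ is the valuation of $\tilde f_j$.

Bring the members of the class of $j$ to the front one after another, in increasing order, mutating each on arrival.
This crosses no wall.
In the new seed $v=v_i$, where $i$ is the last of the mutated indices in the new labeling.
The twins after $i$ are the indices $l$ that had $\tilde y_l=\tilde y_j^{-1}$ in $\tS_a$.
By Lemma~\ref{lem:simple}, one of them has $\beta(\tilde x_l)=-1$, and therefore $l\in\widetilde J_a$.
This is impossible, since partners inside $J_a$ are parallel.

So all simple roots of $X$ are given by consecutive twins in $\widetilde J_a$.
Roots from different classes of twins are orthogonal, and the roots of one class form an irreducible system.
The claim follows.
\end{proof}

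\begin{lemm}\label{lem:count}
Let $X$ and $P$ be as in Proposition~\ref{prop:typeA}.
Exactly $2^{|P|}-1-|P|$ elements of $\cE\setminus C^\flat(\Sigma_0)$ have their lift in $\bigcup_{s\in S_X}Wv_s$.
\end{lemm}

\begin{proof}
The Weyl group of $X$ is the symmetric group on $\widetilde P$.
So these orbits consist of the valuations $v_{p,I'}$ with $I'$ a nonempty proper subset of $\widetilde P$.
By \eqref{eq:lifts} they contain $2^{|P|}-2$ lifts.
Exactly $|P|-1$ of these come from $C^\flat(\Sigma_a)$.
By Lemma~\ref{lem:flat}(3), a move replaces a valuation only by one that belongs to the same component.
So $C^\flat(\Sigma_0)$ also accounts for exactly $|P|-1$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $V$ be an aligned partner set, and let $z$ be the common value of $z_k$ for $k\in V$.
If $P=P(z,\zeta)$ meets $V$ in at least two elements, let $X(V,\zeta)\subseteq\tP$ be the root system of the class $\widetilde P$.
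It is generated under reflections by its roots between different blocks, and these roots are connected under non-orthogonality.
For fixed $V$ the systems $X(V,\zeta)$ are mutually orthogonal.
Lemma~\ref{lem:fiber} therefore gives
\begin{equation}\label{eq:incl}
\Phi_V\subseteq\Phi_{V'}\quad\Longrightarrow\quad\text{each $X(V,\zeta)$ is contained in some $X(V',\zeta')$.}
\end{equation}
By Proposition~\ref{prop:typeA}, every component of $\tP$ with $|P|\ge2$ has the form $X(V,\zeta)$.
Indeed, aligning the partner set that contains $P$ cannot enlarge a component.

We claim that if $\Phi_V$ is maximal and meets $\Phi_{V'}$, then $\Phi_{V'}\subseteq\Phi_V$.
Let $\alpha=\alpha_{ij}$ be a common root.
By Lemma~\ref{lem:fiber}, the roots over $\alpha$ fall into connected classes under non-orthogonality, indexed by the $\zeta$ with $\zeta^{d_i}=\zeta^{d_j}=-1$.
The seed of $V'$ gives a second such indexing, and both are compatible with the automorphisms of $\overline K$.
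These roots of unity have order $2^{e+1}q$, with $e$ fixed and $q$ odd.
Those with $q=1$ form the unique orbit of smallest size.
Hence $X(V,\zeta_0)$ meets $X(V',\zeta_0')$ for some $\zeta_0$ and $\zeta_0'$ whose orders are powers of $2$.
The corresponding sets $P$ are all of $V$ and all of $V'$.
The component containing both systems is some $X(V'',\zeta'')$, so $\Phi_V\cup\Phi_{V'}\subseteq\Phi_{V''}$.
Maximality proves the claim.

In particular the maximal sets $\Phi_V$ are disjoint.
Let $\Phi_V$ be maximal.
The component containing $X(V,\zeta)$ is some $X(V',\zeta')$, and $\Phi_{V'}\subseteq\Phi_V$ by the claim.
By \eqref{eq:incl}, this component equals $X(V,\zeta)$.
Conversely, \eqref{eq:incl} shows that each component with $|P|\ge2$ arises in this way, and it does so for exactly one chosen $V$ and one $\zeta$.

For fixed $V$, the Galois orbits of the $\zeta$ correspond to the irreducible factors $p$ over $K$.
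An automorphism fixing $\zeta$ fixes every $v_{z-\zeta,I}$.
The formula now follows from Lemma~\ref{lem:count} and the proof of Theorem~\ref{thm:A}(2), since $2^{|P|}-1-|P|=0$ for $|P|=1$.
Finally, Proposition~\ref{prop:typeA} applied to $X(V,\zeta_0)$ shows that $\Phi_V$ comes from one of the seeds $\Sigma_a$.
\end{proof}

In an acyclic seed, neighboring variables generate the unit ideal \cite[Lemma 4.1]{GELS}.
So this one seed provides a cover, and the sum in Theorem~\ref{thm:C} runs over its partner sets.

\section{Upper cluster algebras that are not Krull domains}\label{sec:ex}

The quivers in this section have no frozen vertices, and Theorem~\ref{thm:B} applies to them.

\begin{exam}\label{ex:square}
Consider the cycle $1\rightrightarrows2\rightrightarrows3\rightrightarrows4\rightrightarrows1$.
Mutation at $1$ makes $1$ and $3$ twins, and mutation at $2$ makes $2$ and $4$ twins.
This gives two simple reflections, with
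\[
\alpha_s=-(1,0,1,0),\quad R_s=\frac{x_2^2+x_4^2}{x_1x_3},\qquad\alpha_u=-(0,1,0,1),\quad R_u=\frac{x_1^2+x_3^2}{x_2x_4}.
\]
Thus $a_{su}=a_{us}=-2$, the group $W$ is infinite, and $U$ is not a Krull domain.
Concretely, $v_s$ is the valuation of $x_2^2+x_4^2$ over $\Q$.
Applying $s$ and $u$ alternately produces valuations whose values on $(x_1,x_2,x_3,x_4)$ are
\[
(1,0,1,0),\quad(1,2,1,2),\quad(4,2,4,2),\quad(4,6,4,6),\quad\dots
\]
So $x_1$ lies in infinitely many height-$1$ primes.
This differs from Speyer's example \cite{Sp}, which is not finitely generated but is a finite intersection of Laurent rings, and hence a Krull domain.

No example has fewer exchangeable variables.
If $n\le3$ and $\Phi\ne\emptyset$, then some seed has two non-adjacent indices.
That seed is acyclic, so $U$ is a Krull domain.
\end{exam}

\begin{exam}\label{ex:triangle}
Let $Q_{p,q,r}$ have the vertices $a_1,\dots,a_p$, $b_1,\dots,b_q$, $c_1,\dots,c_r$, and single arrows $a_i\to b_j\to c_k\to a_i$ for all $i,j,k$.
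Consecutive twins give $p+q+r-3$ simple roots.
Mutating at $a_1$ and then at $b_1$ makes $b_1$ and $c_1$ consecutive twins, without changing the chamber.
This gives one more simple root,
\[
\alpha_0=-(e_{a_1}+e_{b_1}+e_{c_1}),\qquad R_0=\frac{\prod_ix_{a_i}+\prod_jx_{b_j}+\prod_kx_{c_k}}{x_{a_1}x_{b_1}x_{c_1}}.
\]
The gradings are the vectors with equal sums over the three classes.
A nonpositive grading is therefore a nonnegative combination of the simple roots already listed.
By Lemma~\ref{lem:simple}, a further simple root $\alpha_u$ would thus satisfy $\alpha_u(R_u)\le0$, which is absurd.

So the Dynkin diagram is the star $T_{p,q,r}$, with arms of $p-1$, $q-1$, and $r-1$ nodes.
The upper cluster algebra is a Krull domain if and only if $1/p+1/q+1/r>1$.
Theorem~\ref{thm:B} gives the following ranks.
\[
\begin{array}{c|ccccccc}
(p,q,r)&(1,1,1)&(2,1,1)&(2,2,1)&(2,2,2)&(2,3,3)&(2,3,4)&(2,3,5)\\\hline
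\Phi&A_1&A_2&A_3&D_4&E_6&E_7&E_8\\
\operatorname{rank}\cC(U)&1&4&11&44&1272&17635&881752
\end{array}
\]
The first three quivers have the cluster types $A_3$, $D_4$, and $\widetilde D_4$, and their ranks agree with \cite[Corollaries 5.16 and 5.17]{GELS}.
The last four are not locally acyclic, by Proposition~\ref{prop:typeA}.
The quiver $Q_{3,3,3}$ has no multiple arrows, and its upper cluster algebra is not a Krull domain.
\end{exam}

\section{Further directions}\label{sec:further}

Two questions are not settled by our results.
\begin{itemize}[leftmargin=0.75cm]
\item We classify the upper cluster algebras that are Krull domains, but for $A$ itself we only have Corollary~\ref{cor:A}.
Does $A=U$ hold whenever $A$ is a Krull domain?
If so, then $A$ is a Krull domain exactly when $A=U$ and $\Phi$ is finite, and Theorem~\ref{thm:A} gives $\cC(A)$ in all cases.
\item The set $\Phi$ is defined through the whole mutation class.
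It is determined by finitely many known seeds when a cover by isolated localizations is given, or when the simple roots can be listed as in Example~\ref{ex:triangle}.
We do not know an algorithm that decides, for an arbitrary exchange matrix, whether $\Phi$ is finite, or even empty.
\end{itemize}

\end{document}
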